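\documentclass[letterpaper,12pt]{amsart}
\title[Exact Disentangling Number]{The Exact Value of the Disentangling Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Dset}{D_{\mathrm{set}}}

\begin{document}

\begin{abstract}
We prove that the disentangling number for unordered lists of $r$ leaf labeled trees equals $3(\lfloor \log_2 r\rfloor+1)$ for every $r\geq 2$. The upper bound extends to weighted mixtures of trees that need not be trivalent. We also classify the smallest extremal examples, and show that the answer becomes $3r-3$, for $r\geq 3$, when multiplicities are forgotten. The main step is to find six leaves that cut a weighted family of trees down to at most a quarter of its weight.
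\end{abstract}

\maketitle

Let $X$ be a finite set of labels. We write $\calp_X$ for the set of unrooted trees that have no vertex of degree two and whose leaves are labeled bijectively by $X$, and $\calt_X\subseteq\calp_X$ for the trivalent ones (a general reference is \cite{Semple2003}). The restriction $T|_K\in\calp_K$ of a tree $T$ to $K\subseteq X$ is the subtree spanned by $K$, with its vertices of degree two suppressed. The set of unordered lists of $r$ trees from $\calt_X$, with repetition allowed, is denoted $\calt_{X,r}$. A list $S$ is restricted term by term, so that $S|_K\in\calt_{K,r}$.

\begin{defn}
For distinct $S_1,S_2\in\calt_{X,r}$, let $d(S_1,S_2)$ be the least size of a set $K\subseteq X$ that \emph{disentangles} them, meaning that $S_1|_K\neq S_2|_K$. The \emph{disentangling number} $D(r)$ is the maximum of $d(S_1,S_2)$ over all $X$ and all distinct $S_1,S_2\in\calt_{X,r}$.
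\end{defn}

The best general bounds so far are
$$
3(\lfloor \log_2 r\rfloor+1)\leq D(r)\leq 3(\lfloor \log_2 r\rfloor+1)+1.
$$
The lower bound is due to Humphries \cite{Humphries2008}, who also proved $D(r)\leq 3r$ (we quote his results as they are reported in \cite{Sullivant2012}). The upper bound is due to Sullivant \cite{Sullivant2012}, who solved the problem for rooted trees and spent one more leaf on a root. Three values are known: the classical $D(1)=4$, the value $D(2)=6$ of Matsen, Mossel and Steel \cite{Matsen2008}, and the value $D(3)=6$, which Long and Sullivant \cite{Long2015} obtained by a case analysis of seven-leaf trees.

The interest of $D(r)$ is that it reduces generic identifiability of the trees in an $r$-class phylogenetic mixture model to a finite problem, about trees with $D(r)$ leaves. This is how the values $D(2)$ and $D(3)$ are used in \cite{Allman2011} and \cite{Long2015}. The finite problem grows so quickly that a single leaf matters.

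We determine all the remaining values.

\begin{thm}\label{thm:main}
$D(r)=3(\lfloor \log_2 r\rfloor+1)$ for all $r\geq 2$.
\end{thm}

We deduce the upper bound from a statement about real linear combinations of arbitrary trees. Let $\rr^{\calp_X}$ be the vector space with basis $\{e_T: T\in\calp_X\}$. The \emph{$K$-marginal} is the linear map
$$
\pi_K:\rr^{\calp_X}\rightarrow\rr^{\calp_K},\qquad e_T\mapsto e_{T|_K}.
$$
If $\pi_K(v)=0$, then $\pi_L(v)=0$ for all $L\subseteq K$. Call $v$ \emph{$s$-null} if $\pi_K(v)=0$ whenever $\#K\leq s$. The next result is an analogue for trees of Kahle's theorem on contingency tables \cite{Kahle2010}, which was the main tool in \cite{Sullivant2012}.

\begin{thm}\label{thm:null}
Let $k\geq 2$. Every nonzero $3k$-null vector in $\rr^{\calp_X}$ has at least $2^k$ positive entries.
\end{thm}

Since only positive entries are counted, a small mixture can be told apart from all other mixtures, however many trees they involve.

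\begin{cor}\label{cor:mix}
Let $r\geq 2$, and let $\mu,\nu$ be probability distributions on $\calp_X$, where $\mu$ is supported on at most $r$ trees. If $\pi_K(\mu)=\pi_K(\nu)$ whenever $\#K\leq 3(\lfloor \log_2 r\rfloor+1)$, then $\mu=\nu$. In particular, $D(r)\leq 3(\lfloor \log_2 r\rfloor+1)$.
\end{cor}

\begin{proof}
Put $k=\lfloor \log_2 r\rfloor+1\geq 2$. The vector $\mu-\nu$ is $3k$-null and has at most $r<2^k$ positive entries, so it is zero. For the last statement, represent a list $(T_1,\ldots,T_r)$ by $\frac1r\sum_i e_{T_i}$.
\end{proof}

We turn to the proof of Theorem \ref{thm:null}. Two trees $T,U$ \emph{agree on} $K$ if $T|_K=U|_K$, and otherwise $K$ \emph{separates} them. Given a family $F\subseteq\calp_X$, its \emph{$K$-classes}, or the classes of $K$, are the equivalence classes of $F$ under agreement on $K$. Classes are nonempty, and if $K\subseteq L$ then each $K$-class is a union of $L$-classes.

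A rooted tree, binary or not, is determined by its restrictions to triples of leaves \cite[Theorem 6.4.1]{Semple2003}. Rooting $T|_K$ and $U|_K$ at a leaf $c$ puts this in the following form.

\begin{lemma}\label{lem:root}
If $K$ separates $T,U\in\calp_X$ and $c\in K$, then some four-element subset of $K$ containing $c$ separates $T$ and $U$.
\end{lemma}

Thus, once one leaf has been chosen, any class with more than one tree can be split by adding at most three leaves. This gives the halving argument that Long and Sullivant \cite{Long2015} used to reprove the bound for rooted trees. When a vector $v$ is under discussion, $F$ is its support, and $p(A)$ is the number of trees in $A\subseteq F$ at which $v$ is positive. If $\pi_K(v)=0$, then $v$ sums to zero over each $K$-class, so each $K$-class contains trees of both signs.

\begin{lemma}\label{lem:halve}
Let $v$ be $s$-null, let $K\neq\emptyset$, and let $j\geq 0$ be an integer with $\#K+3j\leq s$. Then $p(A)\geq 2^j$ for every $K$-class $A$.
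\end{lemma}

\begin{proof}
The class $A$ contains trees of both signs, which settles the case $j=0$. For $j\geq 1$, Lemma \ref{lem:root} gives a set $L\supseteq K$ with $\#L\leq\#K+3$ that separates two trees of $A$. So $A$ contains at least two $L$-classes, and by induction each has at least $2^{j-1}$ positive trees.
\end{proof}

In this argument the first two halvings cost seven leaves, and we must bring the cost down to six. The next lemma lets us discard a leaf that has already been chosen. A similar exchange of leaves is used for pairs of trees in \cite[Lemma 24]{Matsen2008}.

\begin{lemma}\label{lem:exchange}
Let $Q\subseteq X$ have four elements, and let $T\neq T'$ be trees in $\calp_X$ that agree on every set of at most six leaves containing $Q$. There are distinct $x,y,z\in X\setminus Q$ such that, with
$$
Q_a=(Q\setminus\{a\})\cup\{x\},\qquad K_a=Q_a\cup\{y,z\}\qquad(a\in Q),
$$
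the following hold.
\begin{enumerate}
\item[(i)] For every $c\in Q$, the set $\{x,y,z,c\}$ separates $T$ and $T'$. Hence so does every $K_a$.
\item[(ii)] Any tree separated from $T$ by $Q$ is separated from $T$ by some $Q_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis, a set that separates $T$ and $T'$ has at least three leaves outside $Q$. Fix $c_0\in Q$. Lemma \ref{lem:root} gives a separating set $\{x,y,z,c_0\}$, and necessarily $x,y,z\notin Q$. Now apply Lemma \ref{lem:root} to $Q\cup\{x,y,z\}$ and any $c\in Q$. The resulting set contains $c$ and three leaves outside $Q$, so it is $\{x,y,z,c\}$. This proves (i). For (ii), apply Lemma \ref{lem:root} to the set $Q\cup\{x\}$ and the leaf $x$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:quarter}
Let the trees of $F\subseteq\calp_X$ carry nonnegative weights with sum $1$. Then some set of at most four leaves has a class consisting of one tree, or some set of at most six leaves has a class of weight at most $1/4$.
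\end{lemma}

\begin{proof}
Suppose that neither holds. Then every set of at most six leaves has at most three classes, and if it has three, each has weight less than $1/2$.

The family $F$ has at least two trees, so some set of four leaves has at least two classes. Among all pairs $(Q,A)$ in which $\#Q=4$ and $A$ is a $Q$-class of weight at most $1/2$, choose one with $\#A$ least. The trees of $A$ agree on every set of at most six leaves containing $Q$, since otherwise $A$ would contain a class of that set of weight at most $1/4$. By assumption $A$ contains two distinct trees $T_0,T_1$. Apply Lemma \ref{lem:exchange} with $T=T_0$ and $T'=T_1$, and for $a\in Q$ put
$$
B_a=\{U\in F: Q_a \text{ separates } U \text{ and } T_0\}.
$$
Since $A$ is a $(Q\cup\{x\})$-class, it is disjoint from every $B_a$. By Lemma \ref{lem:exchange}(ii), the sets $B_a$ cover $F\setminus A$.

Suppose that $B_a\neq\emptyset$. It is a union of $K_a$-classes and contains neither $T_0$ nor $T_1$, and these two trees are separated by $K_a$. As $K_a$ has at most three classes,
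\begin{equation}\label{eq:three}
\text{the $K_a$-classes are $B_a$, the class of $T_0$, and the class of $T_1$.}
\end{equation}
In particular, $B_a$ has weight less than $1/2$. But $B_a$ is also a union of $(Q\cup\{x\})$-classes, each of weight more than $1/4$, so it is a single $(Q\cup\{x\})$-class. Now $F\setminus A$ has weight at least $1/2$, and $Q\cup\{x\}$ has at most three classes. Therefore
$$
F=A\sqcup B_a\sqcup B_b
$$
for some distinct $a,b\in Q$ with $B_a$ and $B_b$ nonempty.

Choose $c\in Q\setminus\{a,b\}$. The set $Q'=\{x,y,z,c\}$ lies in $K_a\cap K_b$ and separates $T_0$ and $T_1$. For $i=0,1$, let $A_i$ consist of the trees in $A$ that agree with $T_i$ on $Q'$. By \eqref{eq:three}, each tree of $A\cup B_b$ agrees on $K_a$ with one of $T_0,T_1$, and its restriction to $Q'$ determines which. In particular $A=A_0\sqcup A_1$. By \eqref{eq:three} with $b$ in place of $a$, the trees of $B_b$ agree with one another on $K_b$, hence on $Q'$. So there is an $i\in\{0,1\}$ such that
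\begin{center}
all trees of $B_b$ agree with $T_i$ on $Q'$, and $A_{1-i}$ is a $K_a$-class.
\end{center}
By symmetry, there is a $j\in\{0,1\}$ such that
\begin{center}
all trees of $B_a$ agree with $T_j$ on $Q'$, and $A_{1-j}$ is a $K_b$-class.
\end{center}
If $i\neq j$, then $A_0$ and $A_1$ both have weight more than $1/4$, although $A$ has weight at most $1/2$. If $i=j$, then $A_{1-i}$ is an entire $Q'$-class and a proper subset of $A$, contrary to the choice of $(Q,A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Let $v\neq 0$ be $3k$-null, with support $F$. Give weight $1/p(F)$ to each positive tree and weight $0$ to each negative tree. Every class of a set of at most four leaves contains trees of both signs, so the first alternative of Lemma \ref{lem:quarter} fails. Hence there are a set $K$ with $\#K\leq 6$ and a $K$-class $A$ with $p(A)\leq p(F)/4$. The set $K$ is nonempty because $A\neq F$. Lemma \ref{lem:halve} with $j=k-2$ gives $p(A)\geq 2^{k-2}$, and so $p(F)\geq 2^k$.
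\end{proof}

The matching lower bound is Humphries' \cite{Humphries2008}. We recall his construction, allowing extra leaves and vertices of any degree. Suppose that $\#X\geq 4$ and that $Y\subseteq X$ is partitioned into triples $C_1,\ldots,C_m$. Choose two distinct rooted trees $t^i_0,t^i_1$ on each $C_i$, and a tree $R$ whose leaves are $X\setminus Y$ together with new labels $*_1,\ldots,*_m$. For $\epsilon\in\{0,1\}^m$, let $T_\epsilon\in\calp_X$ be the result of gluing the root of $t^i_{\epsilon_i}$ to the leaf $*_i$ of $R$, for each $i$. These $2^m$ trees are distinct, since $\epsilon_i$ can be read off from the restriction to $C_i$ and one further leaf. We call
$$
h=\sum_{\epsilon\in\{0,1\}^m}(-1)^{\epsilon_1+\cdots+\epsilon_m}\,e_{T_\epsilon}
$$
a \emph{Humphries vector on $Y$}. Once a leaf of $C_i$ is deleted, $T_\epsilon$ no longer depends on $\epsilon_i$. Thus $\pi_{X\setminus\{y\}}(h)=0$ for all $y\in Y$, and $h$ is $(3m-1)$-null.

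\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is in Corollary \ref{cor:mix}. For the lower bound, let $k=\lfloor\log_2 r\rfloor+1$ and take a Humphries vector made of trivalent trees, with $m=k$. Its positive trees and its negative trees form two lists of length $2^{k-1}\leq r$. Extend both to length $r$ with copies of one fixed tree. The resulting lists are distinct, and no set of fewer than $3k$ leaves disentangles them.
\end{proof}

\begin{rmk}
For $r\geq 2$ and a fixed number of leaves $n\geq 8$, the maximum of $d(S_1,S_2)$ is $\min(n,3k)$, where $k=\lfloor\log_2 r\rfloor+1$. If $n\geq 3k$ or $3$ divides $n$, a Humphries vector attains it. Otherwise $n=3m+1$ with $3\leq m<k$, or $n=3m+2$ with $2\leq m<k$. Start with a trivalent tree on $*_1,\ldots,*_m$. Form $R\neq R'$ by attaching the one extra leaf to two different edges, or the two extra leaves to one edge in the two possible orders. Deleting an extra leaf makes $R$ and $R'$ equal. So the difference of the Humphries vectors built on $R$ and $R'$, with the same binary trees $t^i_0,t^i_1$, is $(n-1)$-null. It gives two distinct lists of length $2^m\leq r$, which we extend as above.
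\end{rmk}

Theorem \ref{thm:main} says that, for $k\geq 2$, lists that need $3k$ leaves first appear at length $2^{k-1}$. We show next that at this length Humphries' construction is the only source of examples.

\begin{thm}\label{thm:unique}
Let $Y\subseteq X$ with $\#Y=3k$ and $k\geq 2$. Suppose that $v\in\rr^{\calp_X}$ is nonzero, has at most $2^{k-1}$ positive entries, and satisfies $\pi_{X\setminus\{y\}}(v)=0$ for all $y\in Y$. Then $v$ is a multiple of a Humphries vector on $Y$.

In particular, if $S_1,S_2\in\calt_{X,2^{k-1}}$ and $d(S_1,S_2)=3k$, then their restrictions to any minimum disentangling set are the lists of positive and of negative trees of a Humphries vector.
\end{thm}

A triple $C\subsetneq X$ is a \emph{cluster} of $T$ if removing some edge of $T$ divides the leaves into $C$ and $X\setminus C$. In that case we can write uniquely $T=R[t]$, the result of gluing a rooted tree $t$ on $C$ to the leaf $*$ of a tree $R$ on $(X\setminus C)\cup\{*\}$. The triple $C$ is a cluster exactly when the subtrees spanned by $C$ and by $X\setminus C$ are disjoint. Since the second subtree is the union of the paths between its leaves, $C$ is a cluster of $T$ if and only if it is a cluster of $T|_{C\cup\{c,d\}}$ for all $c,d\notin C$. For trivalent trees with seven leaves, the next observation appears in \cite{Long2015}.

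\begin{lemma}\label{lem:cluster}
Let $C\subseteq X$ be a triple, and let $T\neq U$ in $\calp_X$ agree on $X\setminus\{x\}$ for each $x\in C$. Then $T=R[t_0]$ and $U=R[t_1]$ for one tree $R$ and distinct rooted trees $t_0,t_1$ on $C$.
\end{lemma}

\begin{proof}
Every set separating $T$ and $U$ contains $C$. By Lemma \ref{lem:root}, it follows that $C\cup\{c\}$ separates them for every $c\notin C$.

Let $c,d\notin C$ be distinct, and view $T|_{C\cup\{c,d\}}$ and $U|_{C\cup\{c,d\}}$ as paths from $c$ to $d$ with branches, each attached by a single edge. For distinct $x,y\in C$, the restriction to $\{c,d,x,y\}$ records whether $x$ and $y$ lie in the same branch. If they do not, it records whether their branches are attached at the same vertex, and otherwise which one is nearer to $c$. These data are the same for $T$ and $U$. If no branch contained all of $C$, the data would determine the five-leaf tree, because a rooted tree with at most two leaves is determined by its leaf set. But the two five-leaf trees differ, so $C$ is a cluster of both.

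Hence $C$ is a cluster of $T$ and of $U$ (this is automatic if $\#X=4$). Write $T=R[t_0]$ and $U=R'[t_1]$. Deleting two leaves of $C$ shows that $R=R'$, and then $t_0\neq t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We use induction on $k$. Note that $v$ is $(3k-1)$-null. Start with a single leaf, whose only class is $F$, and repeat the following step $k-2$ times: add at most three leaves so as to split the current class, and pass to a part with at most half of its positive trees. This is possible because the current class always contains trees of both signs. We obtain a set $K$ with $\#K\leq 3k-5$ and a $K$-class $A$ with $p(A)\leq 2$.

Let $U\in A$ be a negative tree. For each of the at least five leaves $y\in Y\setminus K$, the $(X\setminus\{y\})$-class of $U$ lies in $A$ and contains a positive tree. Some positive tree $T$ serves for three of these leaves, which form a triple $C$. By Lemma \ref{lem:cluster}, $T=R[t_0]$ and $U=R[t_1]$ with $t_0\neq t_1$.

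Let $c,d\notin C$. By Lemma \ref{lem:halve}, each class of $C\cup\{c,d\}$ has at least $2^{k-2}$ positive trees. So the classes of $T$ and of $U$ are the only ones. As $c,d$ are arbitrary, $C$ is a cluster of every tree in $F$, and the rooted tree on $C$ is always $t_0$ or $t_1$. Put $X'=(X\setminus C)\cup\{*\}$. Extending the gluing notation linearly, we have $v=v_0[t_0]+v_1[t_1]$ with $v_0,v_1\in\rr^{\calp_{X'}}$. Deleting two leaves of $C$ gives $v_0+v_1=0$, so
$$
v=v_0[t_0]-v_0[t_1].
$$
The two terms have disjoint supports, and this remains true after deleting a leaf $y\in Y\setminus C$. Hence $\pi_{X'\setminus\{y\}}(v_0)=0$ for all such $y$, and the support of $v_0$ has size $p(F)\leq 2^{k-1}$.

If $k=2$, then $v_0$ is a multiple of a difference of two trees, to which Lemma \ref{lem:cluster} applies with the triple $Y\setminus C$. If $k>2$, then $v_0$ or $-v_0$ has at most $2^{k-2}$ positive entries, and the induction hypothesis applies. In both cases $v_0$ is a multiple of a Humphries vector on $Y\setminus C$, so $v$ is a multiple of one on $Y$.

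For the statement about lists, let $Y$ be a minimum disentangling set, and apply the above with label set $Y$ to $v=\sum_{T\in S_1}e_{T|_Y}-\sum_{T\in S_2}e_{T|_Y}$. It has $2^{k-1}$ positive trees, all in $S_1|_Y$, and $2^{k-1}$ negative trees, all in $S_2|_Y$. These exhaust the two lists.
\end{proof}

Finally, we consider the original formulation of Matsen, Mossel and Steel \cite{Matsen2008}, in which multiplicities are not recorded. For a set $P\subseteq\calt_X$, let $P|_K$ be the \emph{set} $\{T|_K:T\in P\}$. Let $\Dset(r)$ be the least $s$ such that, for every $X$, any two distinct nonempty subsets of $\calt_X$ of size at most $r$ have different restrictions to some set of at most $s$ leaves. We have $\Dset(1)=4$, and $\Dset(2)=6$ by \cite{Matsen2008}. Lemma \ref{lem:exchange} yields the other values, which grow linearly.

\begin{thm}\label{thm:set}
$\Dset(r)=3r-3$ for all $r\geq 3$. The same holds with $\calp_X$ in place of $\calt_X$.
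\end{thm}

\begin{proof}[Proof that $\Dset(r)\leq 3r-3$]
Suppose that $P\neq P'$ are nonempty subsets of $\calp_X$ of size at most $r$, with $P|_K=P'|_K$ whenever $\#K\leq 3r-3$. We take classes in $F=P\cup P'$. Every class of a set of at most $3r-3$ leaves then meets both $P$ and $P'$. We first prove the following.

\begin{itemize}
\item[$(*)$] If $1\leq\#K\leq 6$ and the $K$-class $A$ contains a tree that lies in only one of $P,P'$, then $\#(A\cap P)\geq r-2$ and $\#(A\cap P')\geq r-2$.
\end{itemize}

Say that $T\in A$ lies in $P\setminus P'$. If $\#(A\cap P')\leq r-3$, then by Lemma \ref{lem:root} we can add at most $3(r-3)$ leaves to $K$ so as to separate $T$ from all of $P'$, which is impossible. If $\#(A\cap P)\leq r-3$, we can add at most $3(r-4)$ leaves so as to separate $T$ from all other trees of $P$. The new class of $T$ contains some $V\in P'$, and $V\neq T$. With at most three more leaves, $V$ is separated from all of $P$. This is again impossible, so $(*)$ holds.

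Next, a tree $T$ can be separated from any two other trees $U_1,U_2$ by one set of at most six leaves. Indeed, let a set $Q$ of four leaves separate $T$ and $U_1$. Either some set of at most six leaves containing $Q$ separates $T$ and $U_2$, or Lemma \ref{lem:exchange} with $T'=U_2$ provides a set $K_a$ that separates $T$ from both.

By symmetry we may assume that there is a tree $T\in P\setminus P'$. Separate it from two trees of $P'$ (or from the only one) by at most six leaves. By $(*)$, at least $r-2\geq 1$ trees of $P'$ remain in its class, so $\#P'=r$. Hence there is a tree $U\in P'\setminus P$, and in the same way $\#P=r$. Let a set $Q$ of four leaves separate $T$ and $U$, and let $A$ and $B$ be their $Q$-classes. By $(*)$ we have $2(r-2)\leq r$, so $r\leq 4$.

\emph{Suppose that $r=4$.} Then $A$ and $B$ each contain two trees of $P$. By $(*)$, and because every class meets $P$, no set of at most six leaves containing $Q$ splits $A$ or $B$. Apply Lemma \ref{lem:exchange} to $T$ and the other tree $T'$ of $A\cap P$. Some $Q_a$ separates $T$ from $U$, and hence from all of $B$, since the trees of $B$ agree on $Q\cup\{x\}$. The set $K_a$ also separates $T$ from $T'$. So $T$ is the only tree of $P$ in its $K_a$-class, contrary to $(*)$.

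\emph{Suppose that $r=3$.} One of $A,B$ contains just one tree $T_1$ of $P=\{T_1,T_2,T_3\}$. That class contains a tree $V_1\in P'$ with $V_1\neq T_1$: take any tree of $A\cap P'$ if the class is $A$, and take $U$ if it is $B$. As every class meets $P$, the trees $T_1$ and $V_1$ agree on every set of at most six leaves containing $Q$. Apply Lemma \ref{lem:exchange} to them, and choose $a,b\in Q$ such that $Q_a$ separates $T_1$ from $T_2$, and $Q_b$ separates $T_1$ from $T_3$.

The set $K_a$ separates $V_1$ from $T_1$ and from $T_2$, so $V_1$ agrees with $T_3$ on $K_a$. Likewise $V_1$ agrees with $T_2$ on $K_b$. It follows that $T_1,T_3$ agree on $Q_a$, and that $T_1,T_2$ agree on $Q_b$. Hence $Q\cup\{x\}$ separates $T_1,T_2,T_3$ from one another, and we can write $P'=\{V_1,V_2,V_3\}$ with $V_i$ and $T_i$ agreeing on $Q\cup\{x\}$. Now $K_a$ separates $T_1$ from $V_1$ and from $V_2$, so $T_1$ agrees with $V_3$ on $K_a$. Also, $Q_b$ separates $V_3$ from $T_1$ and from $T_2$, so $V_3$ agrees with $T_3$ on $K_b$. On $L=K_a\cap K_b$ we therefore have
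$$
T_1|_L=V_3|_L=T_3|_L=V_1|_L.
$$
Since $L$ contains $x,y,z$ and a leaf of $Q$, this contradicts Lemma \ref{lem:exchange}(i).
\end{proof}

\begin{proof}[Proof that $\Dset(r)\geq 3r-3$]
Take trivalent trees $T_\epsilon$ from Humphries' construction, with $m=r-1$ and $X=Y$. Let $P'$ consist of the $m$ trees for which $\epsilon$ has exactly one nonzero entry, and let $P=P'\cup\{T_{(0,\ldots,0)}\}$. After a leaf of $C_i$ is deleted, $T_{(0,\ldots,0)}$ coincides with the tree of $P'$ that has $\epsilon_i=1$. So $P|_K=P'|_K$ for every proper subset $K$ of the $3r-3$ leaves.
\end{proof}

\end{document}
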